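\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\square$\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Sharp Law for the Interference Pattern of Arbitrarily Many Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interference fringes of $N$ bright solitons of the nonlinear
Schr\"odinger equation. We prove that at any time the density has at most
$L/D+C_N$ local maxima in any interval of length $L$, where
$D=4\pi/(v_{\max}-v_{\min})$ and $C_N$ depends only on $N$. No condition is
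placed on the amplitudes, velocities, positions or phases, and the
coefficient $1/D$ is optimal. This extends the spatial period law from two
solitons to any number of them, and from a phase in the solution formula to
the actual fringes. The temporal pattern behaves differently: two solitons
can produce two maxima per beat period, and this rate is the largest
possible. Consequences for a nonlinear planar waveguide are discussed.
\end{abstract}
\maketitle

\section{Introduction}

Solitons recover their shapes after a collision \cite{ZK,ZS}, but while they
overlap they interfere like other coherent waves \cite{Kumar}.
Phase-dependent collisions and soliton interferometers have been realized
with Bose-Einstein condensates \cite{Nguyen,McDonald}. For two solitons with
velocities $v_j$ and peak densities $P_j$, Zhao, Ling, Yang and Liu
\cite{Zhao} identified the spatial and temporal periods
\begin{equation}\label{old}
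D=\frac{4\pi}{|v_2-v_1|},\qquad
T=\frac{2\pi}{|g(P_2-P_1)+\frac14(v_1^2-v_2^2)|},
\end{equation}
where $g$ is the nonlinear coefficient. (We give $T$ in the form of
Ref.~\cite{Zhao18}.) These formulas were applied to interferometry
\cite{Zhao18} and extended to pairs of vector solitons \cite{Qin20,Qin19}.
The complex zeros of the two-soliton pattern were studied in Ref.~\cite{Sun}.

For $N$ solitons, the closest result we know is due to Girotti \emph{et al.}
\cite{Girotti}. They proved that the solution is a linear superposition with
controlled corrections when all velocity differences are large compared with
the amplitudes. Conditions for synchronizing several collisions are given in
Ref.~\cite{Deng}.

These results do not determine how many fringes a collision can produce.
Equation (\ref{old}) gives the periods of a phase that enters both the
numerator and the denominator of the solution, so the density contains its
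higher harmonics. For $N$ solitons it also contains combination frequencies.
An approximation with a small error does not bound the number of maxima, and
linear superposition fails when some of the velocities are close. Can the
harmonics then build a pattern finer than the beat between the fastest and
the slowest soliton?

In this paper we prove that in space they cannot, apart from a number of
fringes that depends only on $N$. The result holds for every $N$-soliton
solution and counts every local maximum, however faint. It is a nonlinear
counterpart of the classical zero bounds for exponential sums, and our proof
uses the inequality of Voorhoeve \cite{Voorhoeve,KY} from that theory. We also
show that the corresponding statement in time is false.

Section II presents the solution, the laws for its pattern, and their proofs.
Section III applies them to a planar waveguide. Section IV gives our
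conclusions.

\section{The $N$-soliton solution and its interference patterns}

We consider the focusing equation
\begin{equation}\label{nls}
iU_t+U_{xx}+2g|U|^2U=0,\qquad g>0 .
\end{equation}
Replacing $U$ by $\sqrt g\,U$, we take $g=1$ in this section. Let $a_j>0$ and
$b_j,c_j,d_j$ be real, with the numbers $z_j=2(a_j+ib_j)$ distinct. Put
\[
X_j=a_j(x-4b_jt)+c_j,\qquad Y_j=b_jx+2(a_j^2-b_j^2)t+d_j,\qquad
\theta_j=X_j+iY_j ,
\]
and $\psi_j=(e^{\theta_j},e^{-\theta_j})^{\mathsf T}$. The $N$-soliton
solution is
\begin{equation}\label{sol}
U=\sum_{j,k=1}^Ne^{\theta_j}(M^{-1})_{jk}e^{-\bar\theta_k},\qquad
M_{jk}=\frac{\psi_j^\dagger\psi_k}{\bar z_j+z_k}.
\end{equation}
Soliton $j$ has amplitude $2a_j$ and velocity $v_j=4b_j$. The matrix $M$ is
positive definite. We write $\rho=|U|^2$, $\tau=\det M$, $G=\tau U$ and
$G^*(x)=\overline{G(\bar x)}$. A prime on a function means $\partial_x$.

We use the following standard facts from the Darboux transformation
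\cite{ZS,FT,Cies}. The matrix
$\chi(z)=1-\sum_{j,k}\psi_j(M^{-1})_{jk}\psi_k^\dagger/(z+\bar z_k)$ satisfies
\begin{equation}\label{dress}
\chi'=\frac z2[\sigma_3,\chi]+
\begin{pmatrix}0&U\\-\bar U&0\end{pmatrix}\chi,\qquad
\chi=\Big(1-\frac{4a_N\Pi_N}{z+\bar z_N}\Big)\cdots
\Big(1-\frac{4a_1\Pi_1}{z+\bar z_1}\Big).
\end{equation}
Here $\sigma_3=\operatorname{diag}(1,-1)$, and the $\Pi_k$ are orthogonal
projectors of rank one. The $k$ rightmost factors form the matrix $\chi$ of
the solution $U_k$ built from the first $k$ solitons.

Expanding $\chi=1-\chi_1/z+\cdots$ gives $(\chi_1)_{12}=U$ and
$(\chi_1)_{11}'=-(\chi_1)_{22}'=\rho$. Since
$(\ln\tau)'=\frac12\operatorname{tr}\sigma_3\chi_1$, we get
\begin{equation}\label{bil}
\rho=(\ln\tau)'',\qquad GG^*=\tau\tau''-\tau'^2 .
\end{equation}

\subsection{Interference phenomena}

We call a strict local maximum of the density a bright fringe. Put
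\[
K=\tfrac12(v_{\max}-v_{\min}),\qquad
D=\frac{2\pi}{K}=\frac{4\pi}{v_{\max}-v_{\min}},
\]
with $1/D=0$ if all velocities coincide.

\begin{theorem}\label{main}
For every $N$ there is a constant $C_N$ with the following property. For
every $N$-soliton solution, at every time, an open interval of length $L$
contains at most $2L/D+2C_N$ zeros of $\rho'$, counted with multiplicity, and
at most
\begin{equation}\label{law}
\frac{L}{D}+C_N
\end{equation}
bright fringes.
\end{theorem}

The coefficient $1/D$ cannot be lowered for any $N\ge2$ and any velocities
$v_1<\dots<v_N$. To see this, take $t=c_j=d_j=0$ and $a_j=\epsilon\alpha_j$,
with $\alpha_1=\alpha_N=1$ and $\sum_{1<j<N}\alpha_j<1$. As $\epsilon\to0$ the
diagonal of $M$ dominates, and $U/2\epsilon\to\sum_j\alpha_je^{2ib_jx}$
locally uniformly. The limit has modulus below $1$ where $\cos(Kx/2)=0$ and
above $1$ where $|\cos(Kx/2)|=1$. So a given interval contains at least
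$L/D-2$ bright fringes when $\epsilon$ is small.

For two solitons the fringes can be examined directly. Put $\beta=b_2-b_1$ and
$u_j=2a_j\sech(2X_j)e^{2iY_j}$. Equation (\ref{sol}) gives the familiar
expressions
\begin{align}
G&=\frac{\cosh2X_1\cosh2X_2}{4a_1a_2[(a_1+a_2)^2+\beta^2]}\,
(\xi_1u_1+\xi_2u_2),\nonumber\\
\tau&=\frac{\cosh2X_1\cosh2X_2}{4a_1a_2}
-\frac{\cosh2(X_1+X_2)+\cos2(Y_2-Y_1)}{2[(a_1+a_2)^2+\beta^2]},\label{two}
\end{align}
where
\[
\xi_1=\beta^2+a_1^2-a_2^2-2ia_2\beta\tanh2X_2,\qquad
\xi_2=\beta^2+a_2^2-a_1^2+2ia_1\beta\tanh2X_1 .
\]
Take $2a_1=2a_2=q$, $\beta>0$ and $t=c_j=d_j=0$. Then $U$ vanishes exactly
where $\beta\cos\beta x=q\tanh(qx)\sin\beta x$. These dark fringes are the
points $x_k$ with
\begin{equation}\label{dark}
\beta x_k+\arctan\Big(\frac q\beta\tanh qx_k\Big)=\Big(k-\frac12\Big)\pi,
\qquad k\in\mathbb Z .
\end{equation}
Every spacing is smaller than $D=\pi/\beta$, and the central one is much
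smaller if $\beta\ll q$. Still, an interval of length $L$ contains between
$L/D-1$ and $L/D+2$ of these points. This is why a law valid for all
parameters must concern the number of fringes and not their individual
spacings.

The temporal pattern obeys a different law.

\begin{proposition}\label{time}
Let $N=2$ and fix $x$. In an open time interval of length $L$ the density has
at most $2L/T+48$ strict local maxima. The coefficient $2$ cannot be lowered.
\end{proposition}

\subsection{Theoretical analysis}

An \emph{exponential sum} is a function
$f(x)=\sum_{\zeta\in\Lambda}f_\zeta e^{\zeta x}$ with $\Lambda\subset\mathbb C$
finite. We call $\Im\zeta$ the frequency of a term. For $S\subset\Lambda$, let
$f_S$ be the part of $f$ with exponents in $S$. At fixed time, the critical
points of $\rho$ are the real zeros of the nonzero exponential sum
\begin{equation}\label{F}
F=\tau^3\rho'=\tau^2\tau'''-3\tau\tau'\tau''+2\tau'^3 .
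\end{equation}
Its number of terms is bounded in terms of $N$, but its frequencies exceed $K$
in general.

The proof of Theorem \ref{main} has three parts. On any length scale $s$, the
field exceeds a fixed multiple of $1/s$ only in a bounded number of places
(Lemma \ref{strong}). Elsewhere, the terms of $F$ with frequency above $K$ are
relatively small (Lemmas \ref{quiet} and \ref{harm}). Terms that are small in
this sense add only a bounded number of zeros (Lemma \ref{count}).

\subsubsection{Exponential sums}

For an oriented segment $I$, let $W_I(f)$ be the increment of $\arg f$ along
$I$. A zero of order $k$ contributes $k\pi$ in the interior of $I$ and $k\pi/2$
at an endpoint. Equivalently, $W_I$ is the limit of the increments along
parallel segments on the right-hand side of $I$. It is additive. If $f$ is real
on a real interval $I$, then $W_I(f)/\pi$ bounds the number of interior zeros.

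Let $f\ne0$ solve $\prod_{k=1}^m(\partial-\zeta_k)f=0$, with repetitions
allowed. If $I$ runs from $w_0$ to $w_1$, then
\begin{equation}\label{V}
W_I(f)\le\max_k\Im[\zeta_k(w_1-w_0)]+(m-1)\pi .
\end{equation}
We recall Voorhoeve's argument \cite{Voorhoeve,KY}. We may assume that $m$ is
minimal, that $I$ is real and directed to the right, and, after a small shift,
that no function below vanishes on $I$. Let $\Var(h)$ be the total variation of
$\arg h$ on $I$. With $\phi=\arg(h'/h)$ we have
\[
|(\arg h)'|=\operatorname{sgn}(\sin\phi)\,[(\arg h')'-\phi'],
\]
so $\Var(h)\le\Var(h')+\pi$. Order the $\zeta_k$ by frequency and apply
$\partial-\zeta_1,\dots,\partial-\zeta_{m-1}$ in turn. This gives
$\Var(fe^{-\zeta_1x})\le\Im(\zeta_m-\zeta_1)|I|+(m-1)\pi$, and (\ref{V})
follows.

If holomorphic functions $f_n$ converge locally uniformly to such an $f$, and
$I_n\to I$, then
\begin{equation}\label{usc}
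\limsup W_{I_n}(f_n)\le W_I(f)+(m-1)\pi .
\end{equation}
Indeed, each zero of $f_n$ that approaches $I$ contributes at most $\pi$, and
a zero of $f$ at an endpoint has order at most $m-1$.

We shall argue by contradiction, using sequences of exponential sums with a
bounded number of terms. The index $n$ is suppressed, and we pass to
subsequences freely. The symbols $\lesssim$, $\asymp$ and $o$ refer to
$n\to\infty$. We may assume that all differences of exponents converge in
$\mathbb C\cup\{\infty\}$. Exponents whose differences tend to zero form a
\emph{cluster} $S$. Choose a representative $\zeta_S$ within $o(1)$ of its
members, with $\zeta_S=0$ for the \emph{zero cluster}, whose members tend to
$0$. For a sequence of points $w\in\mathbb C$, put
\[
\|f_S\|_w=\max_{|u|\le1}|f_S(w+u)e^{-\zeta_Su}|,\qquad
\|f\|_w=\max_S\|f_S\|_w ,
\]
where $u$ is complex. Each cluster is either \emph{significant} at $w$, meaning
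$\|f_S\|_w\asymp\|f\|_w$, or has $\|f_S\|_w=o(\|f\|_w)$.

The following rules hold for arbitrary sequences of points and coefficients,
and hence uniformly in them.
\begin{itemize}
\item[(a)] $\|(\partial-z)f_S\|_w\lesssim(1+|\zeta_S-z|)\|f_S\|_w$. If
$|\zeta_S-z|\gtrsim1$, then
$\|(\partial-z)f_S\|_w\asymp|\zeta_S-z|\,\|f_S\|_w$.
\item[(b)] For each fixed $\eta>0$ and all $u\in\mathbb C$,
\[
e^{-\eta|u|}|e^{\zeta_Su}|\,\|f_S\|_w\lesssim\|f_S\|_{w+u}
\lesssim e^{\eta|u|}|e^{\zeta_Su}|\,\|f_S\|_w .
\]
\item[(c)] $|f(w)|\lesssim\|f\|_w$ and $\|fh\|_w\asymp\|f\|_w\|h\|_w$.
\item[(d)] $\|f\|_w\lesssim\sup_{-1/2\le x\le1/2}|f(w+x)|e^{-px}$ for every
real sequence $p$.
\end{itemize}

To prove them, note that $f_S(w+u)e^{-\zeta_Su}$ solves a
constant-coefficient equation in $u$ whose companion matrix tends to a
nilpotent matrix. Its norm is equivalent to that of its initial data at $u=0$.
This gives (a) and (b). It also shows that, divided by $\|f_S\|_w$, this
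function converges locally uniformly to a nonzero polynomial of degree less
than $|S|$.

In (c), only the lower bound for the product needs proof. Sequences modulo null
sequences form a torsion-free abelian group, which has a translation-invariant
total order. Take the highest significant clusters of $f$ and of $h$. No other
pair of significant clusters has the same sum, and the product of their limit
polynomials is nonzero.

For (d), fix a cluster $S$. On one of the two half-intervals we have
$|e^{-\zeta_Sx}|\le e^{-px}$. So it suffices to take $w=\zeta_S=0$ and to bound
$\|f_S\|_0$ by $\sup|f|$ on that half-interval. Let $f$ have $m$ terms and put
$l=1/(4m)$. For each exponent $\zeta\to\infty$, apply
\[
f(x)\mapsto f(x)-\frac1l\int_0^le^{\mp\zeta u}f(x\pm u)\,du ,
\]
with the sign chosen so that $|e^{\mp\zeta u}|\le1$. This operator annihilates
$e^{\zeta x}$, at most doubles the supremum, and shortens the interval by $l$.
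On sums with bounded exponents it tends to the identity, by integration by
parts. Only the bounded exponents remain, on an interval of length at least
$1/4$. Their clusters have linearly independent limits, which proves (d).

\subsubsection{Regions of strong field}

\begin{lemma}\label{strong}
For every $\lambda>0$, the set $\{x\in\mathbb R:|U|>\lambda\}$ is covered by
fewer than $2^N$ intervals of length at most $5^N/\lambda$.
\end{lemma}

\begin{pf}
Let $U_0=0$, $V=U_k-U_{k-1}=4a_k(\Pi_k)_{12}$ and
$p=4a_k(\Pi_k)_{11}-2a_k$. By (\ref{dress}),
\[
p^2+|V|^2=4a_k^2,\qquad
p'=|U_k|^2-|U_{k-1}|^2=|V|^2+2\Re(\bar VU_{k-1}).
\]
Consider an interval on which $|U_{k-1}|\le h$. Wherever $|V|\ge4h$ we have
$p'\ge|V|^2/2=(4a_k^2-p^2)/2$. If $|V|>4h$ occurs at all, it is equivalent to
$|p|<p_0=(4a_k^2-16h^2)^{1/2}$. Thus $p$ crosses this range at most once, over
a length at most
\[
\int_{-p_0}^{p_0}\frac{2\,dp}{4a_k^2-p^2}
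=\frac2{a_k}\operatorname{arcosh}\frac{a_k}{2h}\le\frac1h .
\]
On the rest of the interval, $|U_k|\le5h$. So $r$ exceptional intervals for
$U_{k-1}$ become at most $2r+1$ for $U_k$. Start from $r=0$ and
$h=5^{-N}\lambda$.
\end{pf}

\subsubsection{Harmonics in regions of weak field}

Define $A,B,\tilde A,\tilde B$ by
\[
\tau\chi(z)\prod_k(z+\bar z_k)=
\begin{pmatrix}\tilde A&B\\\tilde B&A\end{pmatrix}.
\]
They are polynomials in $z$ and exponential sums in $x$, with exponents
independent of $z$. From (\ref{dress}), for all complex $x$,
\begin{align}
\tau(B'-zB)-\tau'B&=GA,&\tau A'-\tau'A&=-G^*B,\label{AB}\\
\tau(\tilde B'+z\tilde B)-\tau'\tilde B&=-G^*\tilde A,&
\tau\tilde A'-\tau'\tilde A&=G\tilde B,\label{AB2}\\
A\tilde A-B\tilde B&=\tau^2\Delta(z),&
\Delta(z)&=\prod_j(z-z_j)(z+\bar z_j).\label{det}
\end{align}
The roots of $\Delta$ are $\pm2a_j+2ib_j$, so their imaginary parts differ by
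at most $K$. Equations (\ref{bil}) and (\ref{AB})--(\ref{det}) are unchanged if
$\tau,G,G^*,A,B,\tilde A,\tilde B$ are all multiplied by one factor $ce^{px}$,
with $c\ne0$ complex and $p$ real. We allow this normalization.

\begin{lemma}\label{quiet}
Take a sequence of $N$-soliton solutions and complex points $w$ with
\[
\|\tau-1\|_w+\|\tau'\|_w+\|GG^*\|_w\to0 .
\]
Then every cluster of $GG^*$ that is significant at $w$ has frequency at most
$K+o(1)$.
\end{lemma}

\begin{pf}
All norms are taken at $w$. By (c), $\|G\|\,\|G^*\|\to0$. Let $S$ be a cluster
of $G$ that stays away from the roots of $\Delta$. Fix $r>0$ so small that the
disc $|z-\zeta_S|\le2r$ contains no root of $\Delta$. We also require that
every exponent of $G$ or $B$ in this disc is $\zeta_S+o(1)$, and likewise for
the negatives of the exponents of $\tilde B$.

Let $z$ lie on the circle $|z-\zeta_S|=r$. Rule (a) and the first equation in
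(\ref{AB}) give
\[
\|B\|\lesssim\|B'-zB\|\lesssim\|G\|\,\|A\| ,
\]
where the term $\tau'B$ has been absorbed. The second equation gives
$\|A'\|=o(\|A\|)$. By (a), all clusters of $A$ except the zero cluster are
negligible, and $\|A-A(z,w)\|=o(\|A\|)$. Equation (\ref{AB2}) gives the same
estimates for $\tilde A,\tilde B$, with $G^*$ in place of $G$. Evaluating
(\ref{det}) at $w$, we obtain
\[
\Delta(z)=A(z,w)\tilde A(z,w)\,(1+o(1))
\]
uniformly on the circle. By Rouch\'e's theorem, $A(z,w)$ has no zero in the
disc $|z-\zeta_S|\le r$.

The first equation in (\ref{AB}) now reads
$(\partial-z)B/A(z,w)=G+o(\|G\|)$. Taking the cluster $S$ and using (a),
\[
\frac{B_S}{A(z,w)}=\sum_{\zeta\in S}\frac{G_\zeta e^{\zeta x}}{\zeta-z}
+o(\|G\|).
\]
Integrate over the circle. The left side is holomorphic inside it and gives
zero, while the sum gives $-2\pi iG_S$. Hence $\|G_S\|=o(\|G\|)$.

So the significant clusters of $G$ lie within $o(1)$ of roots of $\Delta$. In
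the same way, (\ref{AB2}) shows that those of $G^*$ lie within $o(1)$ of
negatives of roots. The claim follows from (c).
\end{pf}

We need a similar statement for $\rho'$. This requires more work, because a
harmonic that is small in a nearly constant density could still dominate its
derivative.

Let $f$ be an exponential sum with exponent set $\Lambda$, and let $K$ be real.
For a nonempty $S\subset\Lambda$ with all frequencies above $K$, put
\[
s(S)=\max\Big\{\frac1{\min_{\zeta\in S}\Im\zeta-K},\
\frac1{\dist(S,\Lambda\setminus S)}\Big\}.
\]
The second entry is zero if $S=\Lambda$. We call $S$ \emph{outer} if
$\diam S\le1/s(S)$. A real interval $J=[x_0-s,x_0+s]$ is an
\emph{$\epsilon$-bad window} for $f$ if, for some outer $S$ with $s=s(S)$,
\begin{equation}\label{bad}
\sup_J|f_S\,e^{-\zeta x}|\ge\epsilon\sup_J|f\,e^{-\zeta x}| ,
\end{equation}
where $\zeta$ is the mean of $S$.

\begin{lemma}\label{harm}
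For every $N$ and $\epsilon>0$ there is $h>0$ such that each $\epsilon$-bad
window for $F=\tau^3\rho'$, with $K=\frac12(v_{\max}-v_{\min})$, satisfies
$s\max_J|U|>h$.
\end{lemma}

\begin{pf}
Suppose not. Translations and the scaling $U\mapsto sU(sx,s^2t)$ preserve the
class of solutions. We thus get a sequence with the bad window $J=[-1,1]$ and
$\max_J\rho\to0$. We shall move into the complex plane until the offending
harmonic is significant in the density itself.

\emph{Step 1: estimates on the real axis.} The outer set is a union of clusters
and has diameter at most $1$. From now on $S$ denotes its cluster of largest
norm at $0$, with $\kappa=\Im\zeta_S\ge K+1\ge1$. By (\ref{bad}),
$\sup_J|Fe^{-\zeta_Sx}|\lesssim\|F_S\|_0$. By (d) and (b), $S$ is significant
in $F$ at both points $u=\pm\frac12$.

Normalize so that $\tau(0)=1$ and $\tau'(0)=0$. This does not affect
(\ref{bad}). By (\ref{bil}), $\tau-1$ and $\tau''$ tend to zero uniformly on
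$J$. By (d), their norms tend to zero at $u=0,\pm\frac12$. Write
$\tau=\tau_0+\varphi$, where $\tau_0$ is the zero cluster. Rule (a) gives
\[
\|\varphi\|\lesssim\|\varphi'\|\lesssim\|\varphi''\|\lesssim\|\varphi'''\|
\]
at every point. At the three points above, $\|\tau_0-1\|+\|\varphi''\|\to0$, so
(\ref{F}) becomes
\[
F=F_0+\varphi'''+o(\|\varphi'''\|),\qquad F_0=\tau_0^3(\ln\tau_0)''' .
\]
All exponents of $F_0$ tend to zero. Consequently
$\|F_0\|_u+\|\varphi'''\|_u\lesssim\|\varphi_S'''\|_u$ at $u=\pm\frac12$.

Let $S'$ be any cluster of $\varphi$, and put $d=|\Re(\zeta_{S'}-\zeta_S)|$.
Using (b) with the better of the two values of $u$, we find
\[
\|\varphi_{S'}'''\|_0\lesssim e^{-d/2}\|\varphi_S'''\|_0,\qquad
\|F_0\|_0\lesssim e^{-|\Re\zeta_S|/2}\|\varphi_S'''\|_0 .
\]
Put $\alpha_{S'}(y)=\|\varphi_{S'}''\|_{-iy}$. Since
$|\zeta_S|\le\kappa+|\zeta_{S'}|+d$ and $|\zeta_S|\le\kappa+|\Re\zeta_S|$,
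rule (a) gives
\begin{equation}\label{start}
\alpha_{S'}(0)\lesssim\Big(1+\frac\kappa{|\zeta_{S'}|}\Big)\alpha_S(0),\qquad
\|F_0\|_0\lesssim\kappa\,\alpha_S(0).
\end{equation}

\emph{Step 2: choice of a complex point.} Choose $\mu\to0$ so slowly that
$\|\tau_0-1\|_0+\|\varphi''\|_0=o(\mu)$. We use (b) with $\eta=1/20$. The ratio
$\|\varphi''\|_{-iy}/\|\tau_0\|_{-iy}$ is continuous in $y$. It tends to
infinity with $y$, because $\kappa\ge1$. Choose $y>0$ at which it equals $\mu$,
and set $w=-iy$.

We claim that $\varphi''$ has a significant cluster at $w$ whose frequency
exceeds $K$ by a fixed positive amount. Let $S'$ be its largest cluster at $w$.
There is nothing to prove unless $\Im\zeta_{S'}\le K+o(1)$. In that case
(\ref{start}) and (b) give
\[
\frac{\alpha_{S'}(y)}{\alpha_S(y)}\lesssim
\Big(1+\frac\kappa{|\zeta_{S'}|}\Big)e^{-(\kappa-\Im\zeta_{S'}-2\eta)y}.
\]
We have $|\zeta_{S'}|y\ge1$. Otherwise $y$ would be bounded, since
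$|\zeta_{S'}|\gtrsim1$, and (b) would give
$\mu\asymp\alpha_{S'}(y)\lesssim\alpha_{S'}(0)=o(\mu)$.

If $|\zeta_{S'}|\ge\kappa/4$, the right side above is bounded. If
$|\zeta_{S'}|<\kappa/4$, the exponential is at most
$e^{-\kappa/(2|\zeta_{S'}|)}$, and the right side is again bounded. So $S$
itself is significant, which proves the claim.

\emph{Step 3: the zero cluster.} We show that
\begin{equation}\label{slow}
\|\tau_0'\|_w=o(\|\tau_0\|_w),\qquad
\|\tau_0\tau_0''-\tau_0'^2\|_w=o(\mu\|\tau_0\|_w^2).
\end{equation}
For bounded $y$ this follows from $\|\tau_0-1\|_w=o(\mu)$. Now let
$y\to\infty$. By (\ref{start}), (b) and the choice of $y$,
\[
\|F_0\|_0\lesssim\kappa\mu e^{-(\kappa-2\eta)y}\le\mu e^{-(1-2\eta)y}.
\]
Using (b) again,
\begin{equation}\label{third}
\|F_0\|_u\lesssim\mu e^{-y/2}\|\tau_0\|_u^3\qquad(|u|\le y+2).
\end{equation}
For $u$ in this disc, any polynomial limit $p$ of
$\tau_0(u+\cdot)/\|\tau_0\|_u$ therefore satisfies $(\ln p)'''=0$. Such a
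polynomial has no zeros and is constant. This proves the first estimate in
(\ref{slow}), and also $|\tau_0(u)|\asymp\|\tau_0\|_u$ throughout the disc.
Then (\ref{third}) gives $|(\ln\tau_0)'''|\lesssim\mu e^{-y/2}$ there.
Integrating from $0$, we get $(\ln\tau_0)''=o(\mu)$ in the disc, which proves
the second estimate.

\emph{Step 4: contradiction.} Divide all the functions by the constant
$\tau_0(w)$. By (\ref{slow}) and (\ref{bil}), in the norm at $w$,
\[
\|\tau-1\|+\|\tau'\|\to0,\qquad GG^*=\varphi''+o(\mu),\qquad
\|\varphi''\|\asymp\mu\to0 .
\]
The cluster found in Step 2 is thus significant in $GG^*$, contrary to
Lemma \ref{quiet}.
\end{pf}

\subsubsection{Counting the fringes}

The next lemma concerns general exponential sums. It replaces the top frequency
in (\ref{V}) by $K$, with an error independent of the length of the interval.

\begin{lemma}\label{count}
For every $m$ there are $\epsilon_m\in(0,1]$ and $Q_m>0$ with the following
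property. If $K$ is real, $f\neq0$ has at most $m$ terms, and a compact real
interval $I$ contains no $\epsilon_m$-bad window for $f$, then
\[
W_I(f)\le K|I|+Q_m .
\]
\end{lemma}

\begin{pf}
Let $\kappa_-\le\kappa_+$ be the extreme frequencies of $f$. If
$\kappa_+\le K$, use (\ref{V}). If $\kappa_->K$ and
$\kappa_--K\ge\diam\Lambda$, then $\Lambda$ is outer and all its windows are
bad. So $|I|<2/(\kappa_--K)$, and (\ref{V}) gives $W_I\le K|I|+4+m\pi$. These
two cases cover $m=1$.

We proceed by induction on $m$. If the lemma fails for $m$, there is a sequence
with no $\epsilon$-bad windows, $\epsilon\to0$ and $W_I(f)-K|I|\to\infty$. By
the preceding paragraph, $0<\kappa_+-K\le2\diam\Lambda$. Rescaling $x$ and
multiplying $f$ by an exponential, we arrange that $\diam\Lambda=1$, $K=0$ and
the exponents converge. By (\ref{V}), $|I|\to\infty$.

There are at least two clusters, and we take their limits as representatives.
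Call a cluster \emph{upper}, \emph{edge} or \emph{lower} according as
$\Im\zeta_S$ is positive, zero or negative. Fix $\nu>0$ with
$\Im\zeta_S\le-\nu$ for all lower clusters. An upper cluster is outer with
$s(S)\asymp1$. As there are no bad windows,
\begin{equation}\label{upper}
\|f_S\|_x=o(\|f\|_x)\quad\text{uniformly for $x\in I$, if $S$ is upper.}
\end{equation}

Put $Q=Q_{m-1}+7m\pi$ and $\ell=(Q+2m\pi)/\nu$. Divide $I$ into cells
$[x_i,x_i+\ell]$ and two shorter end pieces. Choose the grid so that the
vertical lines through its points contain no zero of $f$ or of any of its
clusters. We shall fix constants $\delta$, $H$ and $\delta'<\delta$, in this
order, and then take $n$ large.

\emph{Slack cells.} Call a cell slack if every edge cluster has
$\|f_S\|_{x_i}\le\delta\|f\|_{x_i}$. For small $\delta$ and large $n$, each
slack cell has $W\le-Q$. Otherwise, let $\delta\to0$ along a subsequence. By
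(\ref{upper}), $f(x_i+\cdot)/\|f\|_{x_i}$ converges to a nonzero function with
only lower exponents. Then (\ref{V}) and (\ref{usc}) give
$\limsup W\le-\nu\ell+2(m-1)\pi<-Q$, a contradiction.

\emph{Mixed cells.} Call a cell mixed if it is not slack and two clusters with
different $\Re\zeta_S$ both have norm at least $\delta'\|f\|_{x_i}$ at $x_i$.
By (b), the ratio of their norms changes exponentially with $x_i$. So the
number of mixed cells is bounded as $n\to\infty$. By (\ref{V}), each mixed cell
and each end piece has $W\le2\ell+m\pi$.

\emph{Runs.} Distinct edge clusters have distinct real parts. So in every
remaining cell exactly one edge cluster $E$ has norm above
$\delta\|f\|_{x_i}$. By (b), adjacent such cells have the same $E$ if $\delta'$
is small. Let $R$ be a maximal run of these cells. We claim that
\begin{equation}\label{run}
W_R(f)\le Q .
\end{equation}
The number of runs exceeds the total number of slack and mixed cells by at most
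one. Each slack cell cancels the contribution of one run. Thus (\ref{run})
makes $W_I(f)$ bounded, which is the desired contradiction.

To prove (\ref{run}), multiply $f$ by a real exponential so that $\zeta_E=0$.
Every normalized translate of $f_E$ has a polynomial limit of degree less than
$m$. By Hurwitz's theorem, every disc of radius $3m$ contains fewer than $m$
zeros of $f_E$ when $n$ is large. So the union of the closed unit discs about
these zeros has components of diameter less than $2m$.

Take $H>2m$ and consider the rectangle
\[
\{x-iy:\ x\in R,\ H\le y\le2H\}.
\]
No component joins its top and bottom. Hence a simple path $\Gamma$ in the
rectangle joins its left and right sides and avoids the discs. The polynomial
limits show that $|f_E(w)|\ge2^{-m}\|f_E\|_w$ on $\Gamma$.

We compare the other clusters with $f_E$ on $\Gamma$. By (b) with
$\eta=\nu/10$, the lower clusters contribute at most $Ce^{-\nu H/2}|f_E|$,
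where $C$ is independent of $H$ and $\delta'$. Fix $H$ so that this is less
than $|f_E|/4$. The upper clusters are negligible by (\ref{upper}). The other
edge clusters contribute $O(\delta')|f_E|$. Thus $|f-f_E|\le|f_E|/2$ on
$\Gamma$ for small $\delta'$, and the increments of $\arg f$ and $\arg f_E$
along $\Gamma$ differ by less than $\pi$.

Now consider the two vertical segments that join $R$ to $\Gamma$. As
$\delta'\to0$ and $n\to\infty$, the normalized limits of $f$ near them have
purely imaginary exponents. By (\ref{V}) and (\ref{usc}), $\arg f$ changes by
at most $2m\pi$ on each, for small $\delta'$ and large $n$. On each vertical
segment from $\Gamma$ to $R-2iH$, (\ref{V}) bounds the change of $\arg f_E$ by
$m\pi$.

Apply the argument principle to $f$ between $R$ and $\Gamma$, and to $f_E$
between $\Gamma$ and $R-2iH$. Both zero counts are nonnegative, so
\begin{equation}\label{shift}
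W_R(f)\le W_R(\hat f)+7m\pi,\qquad \hat f(x)=f_E(x-2iH).
\end{equation}

Finally, $R$ contains no $\epsilon_{m-1}$-bad window for $\hat f$. Suppose that
$J$ is one, with outer set $S\subset E$ of mean $\zeta$. The frequencies of $S$
tend to zero, so $s(S)\to\infty$. Since $E$ stays away from the other clusters,
$S$ is also outer for $f$, with the same $s(S)$. By (b) and the polynomial
limits, the fixed shift by $2iH$ changes the suprema in (\ref{bad}) only by
bounded factors. Moreover $\|f\|_x\lesssim\|f_E\|_x$ on $R$. Hence
\[
\sup_J|f_Se^{-\zeta x}|\asymp\sup_J|\hat f_Se^{-\zeta x}|
\gtrsim\sup_J|\hat fe^{-\zeta x}|\gtrsim\sup_J|fe^{-\zeta x}| .
\]
So $J$ is $\epsilon$-bad for $f$ when $n$ is large, which is excluded. As
$\hat f$ has fewer than $m$ terms, induction gives $W_R(\hat f)\le Q_{m-1}$.
Together with (\ref{shift}), this proves (\ref{run}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
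Let $m=m(N)$ bound the number of terms of $F$. Take $\epsilon_m$ from
Lemma \ref{count} and the corresponding $h$ from Lemma \ref{harm}. There are at
most $2^m$ outer sets. Fix one, with scale $s$.

Each of its bad windows meets $\{|U|>h/s\}$. By Lemma \ref{strong}, each such
window lies in one of fewer than $2^N$ intervals of length $(5^N/h+4)s$. Place
cut points at spacing $s$ in these intervals, and repeat this for every outer
set. The number of cuts is bounded in terms of $N$, and every bad window has a
cut in its interior.

The cuts divide a given interval $I$ into pieces without bad windows. Summing
Lemma \ref{count} over the pieces gives $W_I(F)\le K|I|+C$, where $C$ depends
only on $N$. Since $F$ is real and $\tau>0$ on the real axis, $\rho'$ has at
most $2|I|/D+C/\pi$ interior zeros. Between two bright fringes there is another
zero of $\rho'$. Both statements follow with $C_N=(1+C/\pi)/2$.
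\end{pf}

\begin{pf}[Proof of Proposition \ref{time}]
Let $\Omega=2\pi/T=2|\partial_t(Y_2-Y_1)|$. By (\ref{two}), $\tau$ and $|G|^2$
are exponential sums in $t$ with at most $6$ and $16$ terms. Their frequencies
lie in $[-\Omega,\Omega]$. So
$\tau^3\rho_t=\tau\,\partial_t|G|^2-2\tau_t|G|^2$ has at most $96$ terms, with
frequencies at most $2\Omega$. If it vanishes identically, there are no strict
maxima. Otherwise (\ref{V}) allows at most $4L/T+95$ zeros, and hence at most
$2L/T+48$ maxima.

For sharpness take $a_1=\frac12$, $a_2=\frac32$, $d_1=\frac\pi2$ and all other
parameters zero. This is the bound state of Satsuma and Yajima \cite{SY},
\[
U=\frac{4(e^{it}\cosh3x+3e^{9it}\cosh x)}{\cosh4x+4\cosh2x+3\cos8t},
\qquad T=\frac\pi4 .
\]
At $x=\frac12\ln2$ its density is
\[
\rho=\frac{288\,(5+4\cos8t)}{(19+8\cos8t)^2}.
\]
It has nondegenerate maxima where $\cos8t=-\frac18$, twice in every period. On
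any given time interval these maxima persist under a small relative velocity.
So the coefficient $2$ is also needed when $v_1\ne v_2$.
\end{pf}

\section{Application to a nonlinear planar waveguide}

We use the setting of Ref.~\cite{Zhao}. A beam of vacuum wavelength $\lambda_0$
in a planar guide with index $n_0+\gamma|u|^2$, $\gamma>0$, obeys the paraxial
equation
\[
iu_z+\frac1{2k_0}u_{xx}+\frac{k_0\gamma}{n_0}|u|^2u=0,\qquad
k_0=\frac{2\pi n_0}{\lambda_0},
\]
where $z$ is now the propagation distance. In the variables $\sqrt{2k_0}\,x$
and $z$ this is Eq.~(\ref{nls}), with $2g=k_0\gamma/n_0$. A soliton at the
angle $\vartheta_j$ to the axis has $v_j=\sqrt{2k_0}\tan\vartheta_j$.

Let $N$ soliton beams cross, and let $\mathcal N$ be the number of bright
fringes in a transverse aperture of physical width $L$. Theorem \ref{main}
gives
\begin{equation}\label{guide}
\mathcal N\le\frac{n_0L}{\lambda_0}
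(\tan\vartheta_{\max}-\tan\vartheta_{\min})+C_N
\end{equation}
at every propagation distance. The first term is the bound of linear optics.
Neither the Kerr coefficient nor the beam powers appear. So a fringe count in
one image gives a lower bound on the angular spread of the beams, however
strongly they interact.

The positions of the fringes do depend on the nonlinearity. The formula for $g$
in Refs.~\cite{Zhao,Zhao18} uses both periods and requires $P_1\ne P_2$.
Equation (\ref{dark}) covers the case of equal peaks. Let two beams with peak
intensity $P$ cross in phase, with $\beta=(v_2-v_1)/4>0$ known. In the crossing
plane, let $2x_1$ be the normalized distance between the two central dark
fringes. Then
\begin{equation}\label{kerr}
q\tanh(qx_1)=\beta\cot(\beta x_1),\qquad g=\frac{q^2}{P},\qquad
\gamma=\frac{2n_0g}{k_0}.
\end{equation}
The left side of the first equation increases from $0$ to $\infty$ with $q$, so
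the solution is unique. For $\beta\gg q$ we have
$2x_1=D[1-q^2/\beta^2+O(q^4/\beta^4)]$. The measurement is therefore sensitive
only at small or moderate crossing angles.

\section{Conclusion}

The number of spatial fringes of any $N$-soliton solution is controlled by the
velocity difference between its fastest and slowest solitons. An interval of
length $L$ holds at most $L(v_{\max}-v_{\min})/4\pi+C_N$ bright fringes. The
leading coefficient is optimal, and the bound is uniform over fast collisions,
slow collisions, bound states and their mixtures. In time, harmonics can double
the number of fringes already for two solitons.

Our proof uses compactness and gives no numerical value for $C_N$. Since $N$
well separated solitons of equal velocity have $N$ maxima, $C_N\ge N$. The best
value of $C_N$ and the sharp temporal rate for $N\ge3$ remain to be found.

\end{document}
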